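# Deterministic Identification over Gaussian MIMO Channels with Memory: Capacity and a Converse Beyond Sphere Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic identification (DI) over Gaussian multiple-input multiple-output (MIMO) channels with intersymbol interference (ISI) and colored noise. For finite memory, we show that the DI capacity on the $n\log n$ scale is $r/2$, where $r$ is the maximal rank of the frequency response. Spectral nulls are allowed. We also bound the linear term of the optimal log code size from both sides, with a gap below $1.64$ bits per signal dimension for small error probabilities. The converse is based on mixtures of codewords. It shows that optimal DI codes are exponentially smaller than even greedy sphere packings, so minimum distance does not govern the linear term. We then treat channels whose memory grows with the blocklength, and show that infinite memory and continuous time lead to different laws.

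## I. Introduction

In identification [1], the receiver selects one message and decides only whether that message was sent. With a deterministic encoder, the logarithm of the number of messages that can be identified in $n$ uses of a Gaussian channel has order $n\log n$ [2]. The optimal coefficient is called the *DI capacity*.

For white noise without ISI, the lower bound $1/4$ of [2] was raised to $3/8$ in [3]. Colomer, Deppe, Boche and Winter then showed that the capacity is $1/2$, using several layers of spherical codes [4]. The trade-off with error exponents was studied in [4], [5]. Huffmann and Boche obtained the value $1/2$ for a class of additive Gaussian noises with memory [6].

Less is known when the signal is filtered. For an ISI channel with $n^\beta$ taps, $\beta<1/2$, and no spectral nulls, Salariseddigh and Deppe placed the capacity between $(1-2\beta)/4$ and $1+\beta$, and left spectral nulls as an open problem [7]. They extended these bounds to colored noise [8] and to memoryless MIMO channels [9]. In [9, Conjecture 1] they conjectured that the $n\log n$ scale persists for MIMO channels with ISI and correlated noise. The converses in these works use the distinguishability of *pairs* of codewords.

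In this paper we determine the DI capacity of these channels, and we show that pairwise distinguishability gives the wrong answer at the next order.

***Main Contributions:*** We prove a converse which compares a codeword with a mixture of its neighbors. The comparison constrains the minimum mean-square error (MMSE) of the codebook at every noise level. Integrating this constraint gives a bound below the size of a greedy packing. To our knowledge, this is new even without memory. We complement it with a construction that extracts a DI code from any packing at a bounded cost per dimension. A comparison with a circular channel evaluates both bounds in the frequency domain. The exact coefficient of the linear term remains open.

Section II formulates the problem, and Section III proves the main result. Section IV gives extensions and examples, and Section V concludes.

## II. Notations and Problem Formulation

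### A. Notations

Logarithms are natural unless bits are mentioned, and $\ln^+x=\max\{0,\ln x\}$. We write $Q$ for the standard Gaussian tail function and $Z$ for a standard Gaussian vector. The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$. For an orthogonal projection $\Pi$, we put $\Pi^\perp=\mathsf I-\Pi$.

### B. Channel Model

The input is $x[0],\dots,x[n-1]\in\mathbb R^{n_t}$, with $x[i]=0$ at all other times. It satisfies $\sum_i\|x[i]\|^2\le nP$. The receiver observes

$$Y[i]=\sum_{\tau=0}^m\mathsf H[\tau]x[i-\tau]+W[i]\in\mathbb R^{n_r},\qquad 0\le i<n+m. \tag{1}$$

The noise is stationary, Gaussian and centered. Its autocorrelation $\mathsf C_W[\tau]$ vanishes for $|\tau|>m$, and its spectral density $\mathsf S(\omega)$ is positive definite for every $\omega$. Let

$$\mathsf H(\omega)=\sum_\tau\mathsf H[\tau]e^{-j\omega\tau},\qquad \mathsf G(\omega)=\mathsf H(\omega)^H\mathsf S(\omega)^{-1}\mathsf H(\omega).$$

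Denote the eigenvalues of $\mathsf G(\omega)$ by $g_1(\omega)\ge g_2(\omega)\ge\cdots$. Let $r\ge1$ be its maximal rank, and define

$$\ln\Gamma=\frac1{2\pi r}\int_0^{2\pi}\sum_{i=1}^r\ln g_i(\omega)\,d\omega. \tag{2}$$

Appendix C shows that this integral is finite.

### C. Definitions

Fix $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$.

**Definition 1.** A DI code consists of $M$ admissible inputs $x_1,\dots,x_M$ and output sets $\mathcal D_1,\dots,\mathcal D_M$ such that

$$\Pr(Y\in\mathcal D_i\mid x_i)\ge1-\lambda_1,\qquad \Pr(Y\in\mathcal D_i\mid x_{i'})\le\lambda_2\quad(i'\ne i).$$

The largest possible $M$ is denoted by $M^*$. The DI capacity is the infimum over $\lambda_1,\lambda_2$ of $\liminf_n\ln M^*/(n\ln n)$.

Write a linear Gaussian channel as $Y=\mathsf Hx+W$, with noise covariance $\Sigma$ and constraint $\|x\|^2\le E$. Let $g_1\ge\dots\ge g_k$ be the nonzero eigenvalues of its *Gram matrix* $\mathsf G=\mathsf H^T\Sigma^{-1}\mathsf H$. Whitening and projecting gives a sufficient statistic $a+Z\in\mathbb R^k$. The signal $a$ ranges over the ellipsoid

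$$\mathcal E=\Big\{a:\sum_i a_i^2/\alpha_i^2\le1\Big\},\qquad \alpha_i^2=Eg_i. \tag{3}$$

**Definition 2.** A finite set $\mathcal A\subset\mathbb R^k$ is *identifiable* if there are tests $\varphi_a:\mathbb R^k\to[0,1]$, $a\in\mathcal A$, such that

$$\mathbb E\varphi_a(a+Z)\ge1-\lambda_1,\qquad \mathbb E\varphi_a(a'+Z)\le\lambda_2\quad(a'\in\mathcal A\setminus\{a\}).$$

Every DI code gives an identifiable subset of $\mathcal E$ of the same size. Conversely, such a subset with $\{0,1\}$-valued tests gives a DI code.

By the Neyman–Pearson lemma, for every $\delta\in\mathbb R^k$,

$$\mathbb E\varphi_a(a+\delta+Z)\ge Q\big(\|\delta\|-Q^{-1}(\lambda_1)\big). \tag{4}$$

Hence an identifiable set has minimum distance at least

$$d=Q^{-1}(\lambda_1)+Q^{-1}(\lambda_2)>0.$$

## III. The Optimal DI Code Size for Finite Memory

For $l\ge1$, define

$$\mu_l=Q^{-1}(2^{-l-2}\lambda_1)+Q^{-1}(\lambda_2),\qquad \kappa=16\mu_1^2\prod_{l\ge1}\Big(1+\frac{5\mu_l^2}{4^l\mu_1^2}\Big).$$

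The function $x\mapsto Q^{-1}(2^{-x}\lambda_1)+Q^{-1}(\lambda_2)$ is increasing and equals $d$ at $0$. It is concave because $-\ln Q$ is convex and increasing. Therefore

$$\mu_1\le\mu_l\le(l+2)\mu_1/3, \tag{5}$$

and $\kappa$ is finite.

**Theorem 1.** *For the channel (1),*

$$\frac{rn}2\ln\frac{nP\Gamma}{\kappa}-o(n)\ \le\ \ln M^*\ \le\ \frac{rn}2\ln\frac{nP\Gamma}{2e\,d^2}+o(n). \tag{6}$$

*In particular, the DI capacity is $r/2$, and it is the same for all $\lambda_1+\lambda_2<1$.*

Suppose that $\lambda_1\to0$ with $\lambda_2\le1/2$. Then $\mu_l/d\to1$ for every $l$. By (5) and dominated convergence,

$$\kappa/d^2\to16\prod_{l\ge1}(1+5\cdot4^{-l})<52.3.$$

Thus, for small errors, the bounds in (6) differ by less than $1.64$ bits in each of the $rn$ dimensions.

***Proof Outline:*** We work with the ellipsoid (3).

- Subsection III-A extracts an identifiable subset from an arbitrary packing.
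- Subsection III-B bounds the size of an identifiable set by a mutual information.
- Subsection III-C evaluates the semi-axes in the frequency domain.
- Subsection III-D combines these steps.

### A. Extracting a DI Code from a Packing

**Proposition 1.** *Let $\mathcal S\subset\mathbb R^k$ be finite with minimum distance at least $4\mu_1$. It contains an identifiable set $\mathcal A$, with $\{0,1\}$-valued tests, such that*

$$\ln|\mathcal A|\ge\ln|\mathcal S|-\frac k2\ln\frac{\kappa}{16\mu_1^2}-c\ln^2(k+1).$$

*The constant $c>0$ depends only on $\lambda_1,\lambda_2$.*

*Proof:* See Appendix A. At each dyadic scale we keep only points that lie on thin spherical shells surrounded by empty regions. A neighbor at that scale then has a large radial displacement, which a one-dimensional test detects. ∎

Testing radial projections on several layers is the idea of [3], [4]. The use of spheres to destroy linear relations goes back to Behrend [10], and random centers are a standard way to partition a metric space [11].

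### B. A Converse from Mixtures of Codewords

**Proposition 2.** *Consider identifiable sets $\mathcal A\subset\mathbb R^k$ along a sequence $k\to\infty$, and let $X$ be uniform on $\mathcal A$. For every fixed $s_1>4d^2$,*

$$\big(1-(2/e)^{k/2}\big)\ln|\mathcal A|\le I\big(X;X+\sqrt{s_1/k}\,Z\big)+\frac k2\Big(\ln\frac{s_1}{2e\,d^2}+\frac{2d^2}{s_1}\Big)+o(k).$$

*Proof:* See Appendix B. We show that a test rejects a mixture of nearby codewords only if almost all of them have displacement at least about $d$ in one low-dimensional subspace. We apply this to samples from the posterior distribution of $X$, and integrate the resulting bound on the MMSE. ∎

**Comment 1.** The argument in Subsection III-D shows that a maximal subset of $\mathcal E$ with minimum distance $d$ has log size at least

$$\frac{rn}2\ln\frac{nP\Gamma}{d^2}-o(n).$$

Every pair of its points can be tested with errors $(\lambda_1,\lambda_2)$. The upper bound in (6) is smaller by $\frac12\log_2(2e)\approx1.22$ bits per dimension. It therefore cannot follow from pairwise distinguishability, whatever sphere-packing bound is used.

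### C. Passing to the Frequency Domain

For the channel (1) at blocklength $n$, put

$$\Phi_n(\gamma)=\frac12\sum_{i=1}^k\ln(1+\gamma g_i),\qquad \hat g=\frac{\max_\omega\|\mathsf H(\omega)\|_{\rm op}^2}{\min_\omega\lambda_{\min}(\mathsf S(\omega))}.$$

**Proposition 3.** *For $n>m$ and $\gamma>0$,*

$$\Phi_n(\gamma)=\frac n{4\pi}\int_0^{2\pi}\ln\det(\mathsf I+\gamma\mathsf G(\omega))\,d\omega+O\big((m+1)\ln(2+\gamma\hat g)\big), \tag{7}$$

*where the implied constant depends only on $n_t,n_r$. For a fixed channel and fixed $b>0$,*

$$k=rn+O(1),\qquad \Phi_n(bn)=\frac{rn}2\ln(bn\Gamma)+o(n). \tag{8}$$

*Proof:* See Appendix C. ∎

The proof uses the circular channel of Hirt and Massey [16], in the MIMO form with periodized noise covariance given in [17]. An explicit error term is needed because $\gamma$ grows with $n$.

### D. Proof of Theorem 1

Let $\theta_n(b)=\sum_{i\le k}(1+bng_i)^{-1}$. Since $\ln(2-x)\le\ln2-x/2$,

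$$\Phi_n(2bn)-\Phi_n(bn)\le\frac k2\ln2-\frac{\theta_n(b)}4.$$

By (8), it follows that $\theta_n(b)=o(n)$ for every fixed $b>0$.

*Achievability.* Restrict $\mathcal E$ to the coordinates with $\alpha_i>4\mu_1$. Choose a maximal subset $\mathcal S$ with minimum distance $4\mu_1$. The balls of this radius around $\mathcal S$ cover the restricted ellipsoid. Comparing volumes, with $b=P/(16\mu_1^2)$, gives

$$\ln|\mathcal S|\ge\frac12\sum_i\ln^+(bng_i)\ge\Phi_n(bn)-\theta_n(b).$$

Here we used $\ln(1+x)-\ln^+x\le2/(1+x)$. Proposition 1 and (8) now give the lower bound in (6).

*Converse.* Let $X$ be uniform on an identifiable subset of $\mathcal E$. Bound the mutual information by the average divergence from the centered Gaussian law with independent coordinates of variances $(\alpha_i^2+s_1)/k$. This gives

$$\begin{aligned}
I\big(X;X+\sqrt{s_1/k}\,Z\big)&\le\frac12\sum_i\Big[\ln\Big(1+\frac{\alpha_i^2}{s_1}\Big)+\frac{k\,\mathbb EX_i^2+s_1}{\alpha_i^2+s_1}-1\Big]\\
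&\le\Phi_n(nP/s_1)+\frac12\theta_n(P/s_1),
\end{aligned}$$

because $\sum_iX_i^2/\alpha_i^2\le1$. Proposition 2 and (8) yield

$$\ln M^*\le\frac{rn}2\Big(\ln\frac{nP\Gamma}{2e\,d^2}+\frac{2d^2}{s_1}\Big)+o(n).$$

Since $s_1$ can be arbitrarily large, the theorem follows. ∎

## IV. Discussion and Numerical Examples

### A. Arbitrary Linear Gaussian Channels

If we give up the explicit constants, no assumption on the memory is needed.

**Corollary 1.** *There are $b_1,b_2>0$, depending only on $\lambda_1,\lambda_2$, such that every linear Gaussian channel with an energy constraint satisfies*

$$\sum_i\ln^+(\alpha_i/b_1)\le\ln M^*\le\sum_i\ln^+(\alpha_i/b_2). \tag{9}$$

*This includes infinite-dimensional channels with $\alpha_i\to0$. If the input has dimension $N$ and satisfies the peak constraint $\|x\|_\infty\le A$, then*

$$\ln M^*=\tfrac12\ln\det(\mathsf I+NA^2\mathsf G)+O(N). \tag{10}$$

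*Proof:* Put $b_1=e^c\sqrt\kappa$, and let $h$ be the number of semi-axes exceeding $b_1$. If $h\ge1$, apply the volume bound and Proposition 1 in these $h$ coordinates. Since $\ln^2(h+1)\le h$, this gives the lower bound in (9).

For the upper bound, project onto the coordinates with $\alpha_i\ge d/4$. In the remaining coordinates any two signals differ by at most $d/2$. The projected codewords are therefore more than $d/2$ apart. Balls of radius $d/4$ around them are disjoint and lie in twice the projected ellipsoid. Comparing volumes gives (9) with $b_2=d/8$.

By (9), formula (10) holds for the ball of radius $A\sqrt N$, which contains the cube $[-A,A]^N$. Conversely, take a code in this ball. Translate the cube by a uniformly random point of the ball of radius $2A\sqrt N$. Each codeword is covered with probability at least $(2\pi e)^{-N/2}$. Some translate thus contains at least this fraction of the code. Translating back preserves identifiability. ∎

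Combining (8) and (10), the capacity of (1) is also $r/2$ under a peak constraint. It remains $r/2$ for any noise covariance whose eigenvalues are bounded above and away from zero, since this changes each $\alpha_i$ by a bounded factor. This proves [9, Conjecture 1] for such noise, without its assumption excluding spectral nulls.

### B. Application: Memory Growing with the Blocklength

We next consider the models of [7], [8].

**Corollary 2.** *Consider a scalar ISI channel with $m=o(n)$, uniformly bounded taps, and a fixed peak constraint.*

1. *For white noise of fixed variance,*
$$\ln M^*=\frac n{4\pi}\int_0^{2\pi}\ln\big(1+n|H(\omega)|^2\big)\,d\omega+o(n\ln n).$$

2. *Suppose that $|H(\omega)|$ lies between two positive constants independent of $n$. Let the noise covariance $\Sigma_n$ have eigenvalues between constant multiples of $n^{-\nu}$ and $n^\nu$, where $\nu<1$. Then*
$$\ln M^*=\frac n2\ln n-\frac12\ln\det\Sigma_n+o(n\ln n).$$

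*Proof:* Part 1 follows from (7) and (10), since $\hat g=O(n^2)$.

For part 2, the eigenvalues of $n\mathsf G$ are bounded away from zero. Hence (10) gives

$$\ln M^*=\frac n2\ln n+\frac12\ln\det\mathsf G+O(n).$$

The convolution matrix has singular values between two positive constants. Thus $\ln\det\mathsf G$ differs by $O(n)$ from the log determinant of a compression of $\Sigma_n^{-1}$ to a subspace of codimension $m$. By interlacing, the latter is $-\ln\det\Sigma_n+O(m\ln n)$. ∎

In particular, for uniformly summable taps, $|H|$ uniformly bounded away from zero, and white noise, the capacity is $1/2$ for every $\beta<1$. This closes the gap in [7]. Part 1 also covers spectral nulls.

### C. Examples

*A spectral null.* Let $H(\omega)=1+e^{-j\omega}$, with white noise of unit variance. Then $r=\Gamma=1$, so both bounds in (6) equal those of the channel without ISI. For $\lambda_1=\lambda_2=10^{-3}$ we have $d\approx6.18$ and $\kappa\approx64d^2$. The gap in (6) is about $1.8$ bits per channel use.

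*Infinite memory.* The value $r/2$ coincides with the Shannon pre-log, but this coincidence can fail for infinite memory. Let $\Omega_q$ consist of $2^q$ equal arcs centered at the $2^q$-th roots of unity, with total normalized measure $\epsilon/(2q^2)$, where $0<\epsilon<1$. Consider white noise of unit variance and the ideal filter with passband $\Omega=\bigcup_{q\ge1}\Omega_q$, with all outputs observed.

The Shannon pre-log is less than $\epsilon/2$. The Gram matrix is the $n\times n$ Toeplitz matrix of $\mathbf 1_\Omega$. For $q=\lceil\log_2n\rceil$, the Toeplitz matrix of $\mathbf 1_{\Omega_q}$ equals $\epsilon\mathsf I/(2q^2)$. All $g_i$ therefore lie in $[\epsilon/(2q^2),1]$. By (9), the DI capacity is $1/2$.

*Continuous time.* Send a waveform of duration $T$ and energy $PT$ through the filter $e^{-t}\mathbf 1_{t\ge0}$, followed by white noise of unit spectral density. Observe the entire output. The Gram kernel is $\frac12e^{-|t-t'|}$ on $[0,T]$. Its eigenvalues are $(1+\omega_i^2)^{-1}$, with $(i-1)\pi/T<\omega_i<i\pi/T$ [18]. Both sums in (9) then have order $T^{3/2}$, so

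$$\ln M^*=\Theta(T^{3/2}).$$

## V. Conclusions

We determined the DI capacity of Gaussian MIMO channels with finite memory, and the leading term of the log code size for scalar channels with growing memory. For finite memory we bounded the linear term to within a constant per dimension. The converse shows that rejecting all other messages with a single test is exponentially more restrictive than distinguishing them one at a time. Closing the gap between $2e\,d^2$ and $\kappa$ remains open.

## Appendix A: Proof of Proposition 1

Let $D_l=2^{l+2}\mu_1$ for $l\ge0$, and put

$$t=\sqrt{2\ln(2/\min\{\lambda_1,\lambda_2\})}.$$

Let $L$ be the least positive integer with $D_L\ge2(\sqrt k+t)$. Then $L=O(\ln(k+1))$. For $1\le l\le L$, set

$$w_l=\frac{D_{l-1}^2}{k+1},\qquad \rho_l=\frac{D_{l-1}^2-w_l}{2\mu_l},\qquad R_l^2=\rho_l^2+D_l^2+2\rho_l\mu_l.$$

By (5), $\mu_l\le D_{l-1}/4$. Thus $\rho_l\ge D_{l-1}$ and $w_l<\rho_l^2$.

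### Step 1: Selecting the Codewords

For each $l$, take an independent Poisson process on $\mathbb R^k$ with one point on average in a ball of radius $R_l$. A point $a\in\mathcal S$ *survives level $l$* if exactly one Poisson point $c_l(a)$ lies within distance $R_l$ of $a$, and

$$\rho_l^2-w_l<\|a-c_l(a)\|^2\le\rho_l^2.$$

The probability of survival is

$$p_l=e^{-1}\Big(\frac{\rho_l}{R_l}\Big)^k\Big[1-\Big(1-\frac{w_l}{\rho_l^2}\Big)^{k/2}\Big]\ge\frac{w_l}{2e\rho_l^2}\Big(\frac{\rho_l}{R_l}\Big)^k.$$

The definitions give

$$\frac{R_l^2}{\rho_l^2}\le1+\frac{5D_{l-1}^2}{\rho_l^2}\le\Big(1+\frac1k\Big)^2\Big(1+\frac{5\mu_l^2}{4^l\mu_1^2}\Big),\qquad \frac{w_l}{\rho_l^2}\ge\frac{4^{-l}}{k+1}.$$

Consequently,

$$\sum_{l=1}^L\ln p_l\ge-\frac k2\ln\frac{\kappa}{16\mu_1^2}-c\ln^2(k+1).$$

Choose a realization in which at least $|\mathcal S|\prod_lp_l$ points survive all levels. These points form $\mathcal A$.

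### Step 2: Separation at Each Scale

Let $u_l(a)$ be the unit vector in the direction $a-c_l(a)$. Suppose that $a,a'\in\mathcal A$ and that $\delta=a'-a$ satisfies $D_{l-1}\le\|\delta\|<D_l$. Writing $z=c_l(a)$, we have

$$2\langle a-z,\delta\rangle=\|a'-z\|^2-\|a-z\|^2-\|\delta\|^2.$$

If $\|a'-z\|>R_l$, the right side is at least

$$R_l^2-\rho_l^2-D_l^2=2\rho_l\mu_l.$$

Otherwise $z=c_l(a')$ by uniqueness, and the right side is at most

$$w_l-D_{l-1}^2=-2\rho_l\mu_l.$$

Since $\|a-z\|\le\rho_l$, in both cases

$$|\langle u_l(a),\delta\rangle|\ge\mu_l. \tag{A.1}$$

### Step 3: The Tests

Put $\tau_l=Q^{-1}(2^{-l-2}\lambda_1)$. The test for $a$ accepts $y$ when

$$\|y-a\|\le\sqrt k+t\quad\text{and}\quad |\langle u_l(a),y-a\rangle|\le\tau_l\ \text{ for all }l\le L.$$

Gaussian concentration gives $\Pr(\|Z\|\ge\sqrt k+t)\le e^{-t^2/2}$. The probability of rejecting the true codeword is therefore at most

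$$e^{-t^2/2}+\sum_{l\ge1}2Q(\tau_l)\le\lambda_1.$$

Now suppose that $a'\ne a$ is sent. If $\|a'-a\|\ge D_L$, acceptance requires $\|Z\|\ge\sqrt k+t$, which has probability at most $\lambda_2$. Otherwise (A.1) holds for some $l$, and acceptance has probability at most $Q(\mu_l-\tau_l)=\lambda_2$. ∎

## Appendix B: Proof of Proposition 2

### Step 1: Rejection Takes Place in Few Dimensions

The following lemma uses the second-moment computation for Gaussian mixtures that is standard in signal detection [15].

**Lemma B.1.** *Let $\mathcal A$ be identifiable, let $a\in\mathcal A$, and let $\Delta$ be random with $a+\Delta\in\mathcal A$. For $D>0$ and an integer $J\ge1$, there is an orthogonal projection $\Pi$ of rank at most $J$ such that, for every $\eta>0$,*

$$\Pr\big(0<\|\Delta\|\le D,\ \|\Pi\Delta\|\le d-\eta\big)\le\frac{De^{D^2/2}}{c_\eta J^{1/4}},$$

*where $c_\eta=Q(Q^{-1}(\lambda_2)-\eta)-\lambda_2>0$.*

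*Proof:* The matrix $\mathsf T=\mathbb E[\Delta\Delta^T\mathbf 1_{\|\Delta\|\le D}]$ has trace at most $D^2$. Let $\Pi$ project onto its $\min\{J,k\}$ leading eigenvectors. The remaining eigenvalues are at most $D^2/J$, so

$$\|\Pi^\perp\mathsf T\Pi^\perp\|_F\le D^2/\sqrt J.$$

Let $\mathcal B$ be the event in the statement, and put $F(\delta)=\mathbb E\varphi_a(a+\delta+Z)$. On $\mathcal B$ we have $F(\Delta)\le\lambda_2$, while (4) gives $F(\Pi\Delta)\ge\lambda_2+c_\eta$. Define

$$L_\delta(z)=e^{\langle\delta,z\rangle-\|\delta\|^2/2},\qquad \psi(z)=\mathbb E\big[\mathbf 1_{\mathcal B}\big(L_{\Pi\Delta}(z)-L_\Delta(z)\big)\big].$$

Then

$$c_\eta\Pr(\mathcal B)\le\mathbb E[\varphi_a(a+Z)\psi(Z)]\le\big(\mathbb E\psi(Z)^2\big)^{1/2}.$$

Let $(\Delta',\mathcal B')$ be an independent copy of $(\Delta,\mathcal B)$. We have $\mathbb E[L_\delta(Z)L_{\delta'}(Z)]=e^{\langle\delta,\delta'\rangle}$ and $\langle\Pi\Delta,\Delta'\rangle=\langle\Pi\Delta,\Pi\Delta'\rangle$. Therefore

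$$\begin{aligned}
\mathbb E\psi(Z)^2
&=\mathbb E\big[\mathbf 1_{\mathcal B}\mathbf 1_{\mathcal B'}\big(e^{\langle\Delta,\Delta'\rangle}-e^{\langle\Pi\Delta,\Pi\Delta'\rangle}\big)\big]\\
&\stackrel{(a)}\le e^{D^2}\,\mathbb E\big[\mathbf 1_{\mathcal B}\mathbf 1_{\mathcal B'}|\langle\Pi^\perp\Delta,\Pi^\perp\Delta'\rangle|\big]\\
&\stackrel{(b)}\le e^{D^2}\|\Pi^\perp\mathsf T\Pi^\perp\|_F,
\end{aligned}$$

where (a) is the mean value theorem and (b) is the Cauchy–Schwarz inequality. The lemma follows. ∎

### Step 2: A Constraint on the MMSE

For $s>0$, define

$$\xi=\sqrt{s/k}\,Z,\qquad Y=X+\xi,\qquad \hat X=\mathbb E[X\mid Y],\qquad \Lambda=\operatorname{Cov}(X\mid Y).$$

The MMSE is $v(s)=\mathbb E\|\hat X-X\|^2$, and $v(s)\le s$. Call $s$ *regular* if $\mathbb E\|\Lambda\|_F^2\le k^{-1/2}$. Put

$$f(s)=\begin{cases}\frac12\big(1+\sqrt{1-4d^2/s}\big),&s\ge4d^2,\\[2pt]0,&s<4d^2.\end{cases}$$

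**Lemma B.2.** *Fix $s>0$. Along any sequence of identifiable sets with $k\to\infty$ for which $s$ is regular, $\limsup v(s)\le sf(s)$.*

*Proof:* Given $Y$, draw $X'$ from the posterior distribution, independently of $X$. Put

$$\Delta=X'-X,\qquad U=\hat X-X,\qquad \mathcal N=\{\Delta\ne0\},\qquad q=\Pr(\mathcal N),$$

and abbreviate $v=v(s)$.

The error $U$ is orthogonal to every function of $Y$, and $\xi=(Y-\hat X)+U$. Thus

$$\mathbb E\langle U,\xi\rangle=v. \tag{B.1}$$

The posterior probabilities satisfy $p(a\mid Y)\|a-\hat X\|^2\le\|\Lambda\|_{\rm op}$. Hence

$$\mathbb E[\|U\|^2\mathbf 1_{\mathcal N^c}]=\mathbb E\sum_ap(a\mid Y)^2\|a-\hat X\|^2\le\mathbb E\|\Lambda\|_{\rm op}\le k^{-1/4}. \tag{B.2}$$

For each $a$, apply Lemma B.1 to the law of $\Delta$ given $X=a$, with $D=3\sqrt s$ and $J=\lfloor k^{1/4}\rfloor$. This defines a projection $\Pi$ that is a function of $X$.

The noise is independent of $X$. Also, given $(X,Y)$, the vector $\Delta-U=X'-\hat X$ is centered with covariance $\Lambda$. It follows that

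$$\mathbb E\|\Pi\xi\|^2\le Js/k\to0,\qquad \mathbb E\|\Pi(\Delta-U)\|^2=\mathbb E\operatorname{tr}(\Pi\Lambda)\le\sqrt J\,k^{-1/4}\to0. \tag{B.3}$$

Both $Y-X$ and $Y-X'$ have the law of $\xi$, so $\Pr(\|\Delta\|>D)\to0$. Lemma B.1 and (B.3) therefore give

$$\Pr(\mathcal N,\ \|\Pi U\|<d-2\eta)\to0\qquad\text{for every }\eta>0.$$

Consequently,

$$\mathbb E[\|\Pi^\perp U\|^2\mathbf 1_{\mathcal N}]\le v-d^2q+o(1). \tag{B.4}$$

Equations (B.1)–(B.3) and the Cauchy–Schwarz inequality imply

$$v=\mathbb E[\langle\Pi^\perp U,\xi\rangle\mathbf 1_{\mathcal N}]+o(1).$$

Since $\|\xi\|^2\to s$ in $L^1$, we have $\mathbb E[\|\xi\|^2\mathbf 1_{\mathcal N}]=sq+o(1)$. Applying Cauchy–Schwarz once more and using (B.4), every limit point of $(v,q)$ satisfies

$$v^2\le sq(v-d^2q).$$

If $v>0$, then $q>0$, and $u=v/q$ satisfies $u^2-su+sd^2\le0$. This forces $s\ge4d^2$ and $v\le u\le sf(s)$. ∎

### Step 3: Integration over the Noise Level

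Write $I(s)=I(X;X+\sqrt{s/k}\,Z)$. For the channel $\sqrt\gamma X+Z$, the derivative of the mutual information in $\gamma$ is half the MMSE [12]. The derivative of the MMSE is $-\mathbb E\|\Lambda\|_F^2$ [13]. With $\gamma=k/s$, these identities read

$$I'(s)=-\frac{k\,v(s)}{2s^2},\qquad v'(s)=\frac k{s^2}\,\mathbb E\|\Lambda\|_F^2. \tag{B.5}$$

Let $s_0=d^2/8$. As in [14], the second identity shows that the posterior covariance is usually small:

$$\int_{s_0}^{s_1}\mathbb E\|\Lambda\|_F^2\,ds\le\frac{s_1^2v(s_1)}k\le\frac{s_1^3}k.$$

The irregular values in $[s_0,s_1]$ thus have measure at most $s_1^3k^{-1/2}$. Since $v(s)/s\le1$, Lemma B.2 and the reverse Fatou lemma give

$$I(s_0)-I(s_1)\le\frac k2\int_{4d^2}^{s_1}f(s)\,\frac{ds}s+o(k). \tag{B.6}$$

The substitution $u=\sqrt{1-4d^2/s}$ yields

$$\int_{4d^2}^\infty(1-f(s))\,\frac{ds}s=\int_0^1\frac{u\,du}{1+u}=1-\ln2.$$

Moreover, $1-f(s)\le2d^2/s$ for $s\ge4d^2$. The integral in (B.6) is therefore at most

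$$\ln\frac{s_1}{2e\,d^2}+\frac{2d^2}{s_1}.$$

Finally, at noise level $s_0$, nearest-neighbor decoding of $X$ fails only if $\|\xi\|\ge d/2$. This is the event $\|Z\|^2\ge2k$, whose probability is at most $(2/e)^{k/2}$. Fano's inequality gives

$$\big(1-(2/e)^{k/2}\big)\ln|\mathcal A|\le I(s_0)+\ln2.$$

Together with (B.6), this proves the proposition. ∎

## Appendix C: Proof of Proposition 3

Put $\ell=n+m>2m$ and $\omega_p=2\pi p/\ell$. Let $\mathsf H^\circ$ and $\Sigma^\circ$ be the block-circulant matrices with $\ell\times\ell$ blocks whose Fourier blocks are $\mathsf H(\omega_p)$ and $\mathsf S(\omega_p)$. The eigenvalues of

$$\mathsf G^\circ=(\mathsf H^\circ)^T(\Sigma^\circ)^{-1}\mathsf H^\circ$$

are those of the matrices $\mathsf G(\omega_p)$, $0\le p<\ell$.

The true convolution matrix is $\mathsf H^\circ$ with its last $m$ block columns deleted. The true covariance differs from $\Sigma^\circ$ only in two corners, so their inverses differ by a matrix of rank at most $2mn_r$.

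By interlacing, for every $x\ge0$, the numbers of eigenvalues of $\mathsf G$ and $\mathsf G^\circ$ exceeding $x$ differ by at most $m(2n_r+n_t)$. All these eigenvalues are at most $\hat g$. With $F_\gamma(\omega)=\ln\det(\mathsf I+\gamma\mathsf G(\omega))$, we obtain

$$\Phi_n(\gamma)=\frac12\sum_{p=0}^{\ell-1}F_\gamma(\omega_p)+O\big(m\ln(2+\gamma\hat g)\big). \tag{C.1}$$

The function

$$e^{F_\gamma(\omega)}=\frac{\det\big(\mathsf S(\omega)+\gamma\mathsf H(\omega)\mathsf H(\omega)^H\big)}{\det\mathsf S(\omega)}$$

is a ratio of real trigonometric polynomials of degree at most $mn_r$. Hence $F_\gamma$ is constant or takes each value at most $2mn_r$ times. Its total variation is at most $2mn_rn_t\ln(1+\gamma\hat g)$.

The sum in (C.1) differs from $\frac\ell{2\pi}\int F_\gamma$ by at most this variation. Replacing $\ell$ by $n$ costs a further $O(m\ln(2+\gamma\hat g))$. This proves (7).

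The product $\prod_{i\le r}g_i(\omega)$ is the $r$-th elementary symmetric function of the eigenvalues of $\mathsf G(\omega)$. It is therefore a nonzero ratio of trigonometric polynomials with a positive denominator. It has finitely many zeros, and its logarithm is integrable. Thus (2) is finite, and the rank comparison above gives $k=rn+O(1)$.

Finally, by monotone convergence,

$$\frac1{2\pi}\int_0^{2\pi}F_\gamma(\omega)\,d\omega-r\ln\gamma=\frac1{2\pi}\int_0^{2\pi}\sum_{i=1}^r\ln\big(\gamma^{-1}+g_i(\omega)\big)\,d\omega\longrightarrow r\ln\Gamma$$

as $\gamma\to\infty$. Taking $\gamma=bn$ in (7) proves (8). ∎
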